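\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Seff}{S_{\mathrm{eff}}}
\newcommand{\bSeff}{\bar S_{\mathrm{eff}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\tr}{^{\mathrm{T}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of semiparametric efficiency\\ in case-control studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the estimator of Ma (2010) is semiparametric efficient in case-control studies with independent gene and environment. A case-control sample with a fixed ratio of cases to controls is an i.i.d.\ sample of blocks, so the classical efficiency bound applies exactly. The efficient score is the residual from regressing one score on another in a parametric conditional model, and the algorithm estimates the coefficient of this regression. Orthogonality of the residual then gives the existence and the efficiency of the estimator through one contraction argument. The distribution of the environment is left unspecified and the sample is not split.

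\medskip
\noindent\emph{Keywords:} case-control study; conditional likelihood; efficient score; gene-environment independence
\end{abstract}

\section{Introduction}\label{sec:intro}

A case-control study enrols $N_1$ diseased and $N_0$ disease-free subjects, with both numbers set in advance. The $N=N_0+N_1$ observations are therefore not independent and identically distributed (i.i.d.), and an argument is needed before the efficiency theory of Bickel \textit{et al.}\ (1993) can be used. Breslow \textit{et al.}\ (2000) work with a design in which the choice between a case and a control is randomized. McNeney and Wellner (2000) develop convolution theorems for non-i.i.d.\ data. Ma (2010) compares the sample with a slightly contaminated random sample from a hypothetical population.

We consider the model of Ma (2010). In the true population, the gene $G$ and the environment $E$ are independent. The gene has a parametric density $q(g,\beta_4)$, discrete or continuous, and the environment has an arbitrary density $\eta(e)$. Given $(G,E)=(g,e)$, the disease indicator $D$ equals $d\in\{0,1\}$ with probability
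\[
H(d,g,e;\beta)=\frac{\exp\{d\,m(g,e)\}}{1+\exp\{m(g,e)\}},\qquad
m(g,e)=\beta_c+\beta_1g+\beta_2e+\beta_3ge .
\]
The parameter of interest is $\beta=(\beta_c,\beta_1,\beta_2,\beta_3,\beta_4\tr)\tr$, with true value $\beta_0$. For discrete genes, Chatterjee and Carroll (2005) estimate $\beta$ by profile likelihood. Ma (2010) constructs a five-step estimator from the efficient score, and Theorem~1 of that paper asserts its efficiency. The proof combines the contamination argument, a split of the sample, a second-order expansion in the disease odds and a long evaluation of integrals showing that one expected derivative is zero. Liang \textit{et al.}\ (2019) treat a nonparametric gene distribution.

The closest work to ours concerns the method of Scott and Wild (1997), which replaces the unknown covariate distribution by finitely many extra parameters. Lee (2007) proves that method efficient by comparing its variance with the information bound. Hirose and Lee (2012, Theorem~3.1) express the efficient score of a multisample model as a regression residual of the scores in a reparametrized least favourable submodel. To apply their result, one constructs that submodel from implicit equations and verifies a stationarity condition along it. The estimator they consider solves all the score equations jointly, which Ma's algorithm does not do.

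We prove Ma's theorem with none of these steps. The conditional likelihood that we use is due to Chatterjee and Carroll (2005), and the residual form of the efficient score is of the kind found by Hirose and Lee (2012). Our contribution is to recognize Ma's algorithm as an estimate of this residual, and to verify efficiency directly from its orthogonality. Section~\ref{sec:blocks} reduces case-control data to i.i.d.\ data. Section~\ref{sec:estimator} describes the bound, the estimator and the theorem. Section~\ref{sec:examples} checks the conditions in examples, and Section~\ref{sec:conclusion} returns to the profile likelihood estimator. The proofs are completed in the Appendix.

\section{Case-control data as i.i.d.\ blocks}\label{sec:blocks}

As in Ma's theorem, $N\to\infty$ with $N_1/N_0$ fixed. Write this ratio in lowest terms as $n_1/n_0$, and let $n=n_0+n_1$. The sample consists of $M=N/n$ blocks, each containing $n_0$ controls and $n_1$ cases, and \emph{these blocks are i.i.d.} We claim no originality for this elementary device.

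Let $X=(G,E,D)$ and $\rho_d=N_d/N$. The symbols $\EE$, $\var$ and $\cov$ refer to Ma's hypothetical population, in which $D=d$ has probability $\rho_d$ and the law of $(G,E)$ given $D$ is the true one. For a function $u(X)$, let $u^\Sigma$ be its sum over one block and $\bar u$ its average over the whole sample. The subjects in a block are independent, so
\begin{equation}\label{eq:block}
\EE u^\Sigma=n\,\EE u,\qquad
\cov(u^\Sigma,v^\Sigma)=n\,\EE\{\cov(u,v\mid D)\}.
\end{equation}
The i.i.d.\ limit theorems, applied to blocks, give $\bar u\to\EE u$ in probability for integrable $u$, and
\begin{equation}\label{eq:clt}
\sqrt N(\bar u-\EE u)\to\operatorname{Normal}[0,\EE\{\var(u\mid D)\}]
\end{equation}
in distribution for square integrable $u$. If $u(X;\theta)$ is continuous in $\theta$ and has an integrable envelope near $\theta_0$, then for any neighbourhoods $\mathcal N_N$ shrinking to $\theta_0$,
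\begin{equation}\label{eq:ulln}
\sup_{\theta\in\mathcal N_N}|\bar u(\theta)-\EE u(X;\theta_0)|=o_p(1).
\end{equation}
Indeed, the mean of $\sup_{\mathcal N_N}|\bar u(\theta)-\bar u(\theta_0)|$ is at most $\EE\sup_{\mathcal N_N}|u(X;\theta)-u(X;\theta_0)|$, which tends to zero by dominated convergence.

\section{Efficiency of the semiparametric estimator}\label{sec:estimator}

\subsection{The efficiency bound}\label{sec:bound}

Put $k(x;\beta)=q(g,\beta_4)H(d,g,e;\beta)$ and $S=\partial\log k/\partial\beta$. Let $\pi_d=\iint k\eta\dd\mu(g)\dd\mu(e)$ be the probability of $D=d$ in the true population, where $\mu$ denotes the relevant dominating measure. The hypothetical population has density
\begin{equation}\label{eq:pdf}
p(x)=\rho_d\,k(x;\beta)\,\eta(e)/\pi_d .
\end{equation}
Ma (2010) leaves regularity conditions implicit. We use the usual domination condition for a Taylor expansion of a score.

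\begin{itemize}
\item[(C1)] On a closed ball $B$ centred at $\beta_0$, the function $q$ has a fixed support, on which it is positive and twice continuously differentiable in $\beta_4$. With $K=\sup_B(1+|S|^2+|\partial S/\partial\beta\tr|)$, the function $K^*(e)=\sum_d\int K\sup_Bk\dd\mu(g)$ satisfies $\int K^*\eta\dd\mu<\infty$.
\end{itemize}

Consider the paths $\beta_0+ta$, $\eta_t=(1+th)\eta$, where $h(e)$ is bounded and $\int h\eta\dd\mu=0$. Differentiating $\log(k\eta/\pi_d)$ shows that a subject contributes the score
\[
a\tr S_\beta+h(E)-\EE(h\mid D),\qquad\text{where } S_\beta=S-\EE(S\mid D).
\]
By (C1) and dominated convergence, the root density of a block is continuously differentiable in $t$, with finite and continuous Fisher information. The paths are thus differentiable in quadratic mean (van der Vaart (1998), Lemma~7.6). The nuisance tangent space $\Lambda$ is the $L_2(p)$-closure of the functions $h(E)-\EE(h\mid D)$. It contains all such functions with $h\in L_2(p)$, because bounded functions are dense and constants cancel. The efficient score $\Seff$ is the residual of $S_\beta$ after projection on $\Lambda$, coordinate by coordinate. Our second condition is already part of the statement of Ma's theorem.

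\begin{itemize}
\item[(C2)] The matrix $\II=\var(\Seff)$ is nonsingular.
\end{itemize}

We use the convolution theorem in its standard i.i.d.\ form (van der Vaart (1998), Theorem~25.20 and Lemmas~25.23 and~25.25). Suppose that $M$ i.i.d.\ observations come from a model with paths as above, differentiable in quadratic mean, whose nuisance scores form a linear space and whose efficient score $\tilde\ell$ has nonsingular variance $\tilde I$. Then the limit law of $\sqrt M$ times the error of any regular estimator is a convolution of $\operatorname{Normal}(0,\tilde I^{-1})$ with another law. An estimator is regular with exactly this normal limit, that is, efficient, if and only if its error is the sample mean of $\tilde I^{-1}\tilde\ell$ up to $o_p(M^{-1/2})$.

All our scores have mean zero given $D$. By \eqref{eq:block}, summing them over a block multiplies every inner product by $n$, and so preserves projections. For blocks, therefore, $\tilde\ell=\Seff^\Sigma$ and $\tilde I=n\II$. Hence $\hat\beta$ is efficient under case-control sampling if and only if
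\begin{equation}\label{eq:target}
\hat\beta-\beta_0=\II^{-1}\bSeff+o_p(N^{-1/2}).
\end{equation}

\subsection{The estimator as a regression of scores}\label{sec:construct}

Let $\tau=\log\{\rho_1\pi_0/(\rho_0\pi_1)\}$, a one-to-one transformation of the disease rate $\pi_1\in(0,1)$, and let $\theta=(\beta\tr,\tau)\tr$ have true value $\theta_0$. By \eqref{eq:pdf}, the density of $(G,D)$ given $E=e$ is the member $\theta=\theta_0$ of the parametric family
\begin{equation}\label{eq:cond}
p_\theta(g,d\mid e)=\frac{\exp(\tau d)\,k(g,e,d;\beta)}{\sum_{d'}\int\exp(\tau d')\,k(g',e,d';\beta)\dd\mu(g')} .
\end{equation}
Write $\EE_\theta(\cdot\mid e)$ for expectation under \eqref{eq:cond}, and $w_d(e)$ for the corresponding probability of $D=d$. In this notation, the algorithm in Section~3.2 of Ma (2010) reads as follows.

\begin{enumerate}
\item[]\textit{Step 1.} Take any $\tilde\beta$ with $\tilde\beta-\beta_0=O_p(N^{-1/2})$.
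\item[]\textit{Step 2.} With $\beta=\tilde\beta$, solve $\sum_iw_1(e_i)=N_1$ for $\hat\tau$. Steps 3 and 4 are evaluated at $\tilde\theta=(\tilde\beta\tr,\hat\tau)\tr$.
\item[]\textit{Step 3.} Put $\hat\EE_d(u)=\sum_i\EE_{\tilde\theta}\{u\,1(D=d)\mid e_i\}/\sum_iw_d(e_i)$ and $\hat b_d=\hat\EE_d(S)$.
\item[]\textit{Step 4.} Put $\hat c=[\hat\EE_0\{\EE_{\tilde\theta}(S\mid E)\}-\hat b_0\hat\EE_0(w_0)-\hat b_1\hat\EE_0(w_1)]/\hat\EE_0(w_1)$ and $\hat\delta=\hat b_1-\hat b_0+\hat c$.
\item[]\textit{Step 5.} With $\tau=\hat\tau$, solve $\sum_i\{S(x_i)-\EE_\theta(S\mid e_i)+(-1)^{d_i}\hat\delta\,w_{1-d_i}(e_i)\}=0$ for $\hat\beta$.
\end{enumerate}
Here $\hat c$ and $\hat\delta$ are Ma's $\hat c_0-\hat c_1$ and $\hat a(0)-\hat a(1)$.

The scores of \eqref{eq:cond} for $\beta$ and $\tau$ are
\[
U=S-\EE_\theta(S\mid E),\qquad T=D-w_1(E).
\]
Since $\sum_id_i=N_1$ and $(-1)^dw_{1-d}=w_1-d$, Steps 2 and 5 solve
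\begin{equation}\label{eq:steps}
\bar T(\tilde\beta,\hat\tau)=0,\qquad
\bar U(\hat\beta,\hat\tau)-\hat\delta\,\bar T(\hat\beta,\hat\tau)=0 .
\end{equation}
In Step 4, $\hat b_1$ cancels. Using $w_0+w_1=1$, and $T=-w_1$ when $D=0$, we are left with $\hat\delta=\hat\EE_0(U)/\hat\EE_0(T)$. Now $1(D=0)=w_0-T$, and both scores have mean zero given $E$, so
\begin{equation}\label{eq:deltahat}
\hat\delta=\frac{\sum_i\EE_{\tilde\theta}(UT\mid e_i)}{\sum_i\EE_{\tilde\theta}(T^2\mid e_i)} .
\end{equation}
Thus Steps 3 and 4 regress $U$ on $T$. The residual of the same regression at $\theta_0$ is the efficient score, as we verify in the Appendix:
\begin{equation}\label{eq:seff}
\Seff=U-\delta T,\qquad \delta=\EE(UT)/\EE(T^2).
\end{equation}
The denominator $\EE(T^2)=\EE(w_0w_1)$ is positive.

\subsection{The efficiency theorem}\label{sec:theorem}

Should Step 5 have several roots, we take the one nearest to $\tilde\beta$. Any other consistent choice gives the same result.

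\begin{Th}\label{th:main}
Assume \textup{(C1)} and \textup{(C2)}, and let $N\to\infty$ with $N_1/N_0$ fixed. Then $\hat\beta$ exists with probability tending to one and satisfies \eqref{eq:target}. It is therefore regular and semiparametric efficient under case-control sampling, and
\[
\sqrt N(\hat\beta-\beta_0)\to\operatorname{Normal}\{0,\var(\Seff)^{-1}\}
\]
in distribution.
\end{Th}

The reason is that a regression residual is orthogonal to its regressor. By the information identity, the estimating function is then insensitive to $\tau$ to first order, which is the principle behind the $C(\alpha)$ tests of Neyman (1959). The Appendix gives the details. The existence part is in the spirit of Foutz (1977).

\section{Examples}\label{sec:examples}

This section illustrates the conditions and is not needed for the proof. Let $z=(1,g,e,ge)\tr$ and $s=\partial\log q/\partial\beta_4$. Then $S$ consists of $\{d-H(1,g,e)\}z$ and $s$, and $|z|^2=(1+g^2)(1+e^2)$. Hence the integrability in (C1) holds whenever
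\[
\int e^2\eta\dd\mu<\infty,\qquad
\int\sup_B\bigl(1+g^2+|s|^2+|\partial s/\partial\beta_4\tr|\bigr)\sup_Bq\dd\mu(g)<\infty .
\]
For a Bernoulli gene with $0<\beta_4<1$, the second integral is a finite sum. For a Laplace gene with variance $\beta_4>0$, its integrand is at most $C(1+g^2)\exp(-c|g|)$ for some $C,c>0$. This covers both experiments in Ma (2010).

Condition (C2) holds if $q$ has nonsingular Fisher information and the risk $H(1,g,e)$ is not almost surely a function of $g$ plus a function of $e$. In that case neither $G$ nor $E$ is degenerate. If $a\tr\Seff=0$, then \eqref{eq:seff} gives $a\tr S=f(e)+cd$ for some $f$ and $c$. Subtracting the identity at $d=0$ from that at $d=1$ gives $a_1=a_2=a_3=0$ and $a_c=c$. What remains is $a_4\tr s(g)-cH(1,g,e)=f(e)$, which forces $c=0$ and then $a_4=0$. The condition cannot be dropped: if $\beta_1=\beta_3=0$, the first coordinate of $U$ equals $T$, and $\II$ is singular.

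\section{Conclusion}\label{sec:conclusion}

Grouping the subjects into blocks puts the case-control design within the i.i.d.\ theory. Conditioning on the environment turns Ma's algorithm into a regression of two parametric scores. The theorem then follows for the algorithm as stated, with the full sample used at every step and without iteration.

The same description explains the agreement with Chatterjee and Carroll (2005) that Ma (2010) observed numerically and conjectured in general. Their profile likelihood is the product of the terms \eqref{eq:cond}, parametrized through $\kappa=\beta_c+\tau$, so its score equations are $\bar U=0$ and $\bar T=0$. By \eqref{eq:steps}, their solutions are exactly the starting values $\tilde\beta$ that themselves solve Step 5. Applying Theorem~\ref{th:main} with a root-$N$ consistent solution as $\tilde\beta$ shows that this solution is efficient, in line with the results of Lee (2007) and Hirose and Lee (2012).

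\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\theHequation}{A.\arabic{equation}}

\subsection*{Verification of the efficient score}

This is the familiar partialling-out argument of least squares. Let $R=U-\delta T$ at $\theta_0$. By construction, $\EE(R\mid E)=0$ and $\EE(RT)=0$. Since $D=T+w_1(E)$, we get $\EE(RD)=0$. As $D$ is binary and $\EE R=0$, this means $\EE(R\mid D)=0$. So $R$ is orthogonal to all functions of $E$ and all functions of $D$, and hence to $\Lambda$.

On the other hand, $S-R=f(E)+\delta D$, where $f=\EE(S\mid E)-\delta w_1$ is square integrable. Subtracting conditional means given $D$ yields $S_\beta-R=f-\EE(f\mid D)$, whose coordinates lie in $\Lambda$. Therefore $R=\Seff$, which is \eqref{eq:seff}. Since $U=\Seff+\delta T$, we also have
\begin{equation}\label{eq:orth}
\EE(\Seff U\tr)=\II,\qquad \EE(\Seff T)=0 .
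\end{equation}

\subsection*{Proof of Theorem~\ref{th:main}}

Let $W=(S\tr,D)\tr$ and $V=(U\tr,T)\tr=W-\EE_\theta(W\mid E)$, and let a dot denote $\partial/\partial\theta\tr$. The denominator of \eqref{eq:cond} lies between $1$ and $\exp(\tau)$. Near $\theta_0$, the numerator and its first two derivatives are bounded by a constant times $K\sup_Bk$. By (C1), we may differentiate under the integral sign for almost every $e$, which gives
\[
\dot V=\dot W-\EE_\theta(\dot W\mid E)-\EE_\theta(VV\tr\mid E).
\]
Each term on the right is continuous in $\theta$ and bounded by a constant times $K+K^*$. This envelope is integrable, by (C1) and \eqref{eq:pdf}. At $\theta_0$ we obtain the information identity $\EE\dot V=-J$, where $J=\EE(VV\tr)$.

Take any $r_N\to0$ with $\sqrt Nr_N\to\infty$, and let $\mathcal N_N=\{|\beta-\beta_0|\le r_N,\ |\tau-\tau_0|\le r_N\}$. By \eqref{eq:ulln}, uniformly on $\mathcal N_N$,
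\begin{equation}\label{eq:unif}
\frac{\partial\bar V}{\partial\theta\tr}=-J+o_p(1),\qquad
\frac1N\sum_i\EE_\theta(VV\tr\mid e_i)=J+o_p(1).
\end{equation}
By \eqref{eq:clt}, $\bar T(\theta_0)$ and $\bSeff$ are $O_p(N^{-1/2})$.

We first treat $\hat\tau$ and $\hat\delta$. The odds $w_1/w_0$ are proportional to $\exp(\tau)$. Thus $\bar T(\tilde\beta,\tau)$ decreases continuously and strictly from $\rho_1$ to $-\rho_0$ as $\tau$ increases, and $\hat\tau$ is its unique zero. For each fixed $u$, \eqref{eq:unif} gives
\[
\sqrt N\,\bar T(\tilde\beta,\tau_0+u/\sqrt N)
=\sqrt N\{\bar T(\theta_0)-\EE(TU\tr)(\tilde\beta-\beta_0)\}-u\,\EE(T^2)+o_p(1).
\]
The first term on the right is $O_p(1)$ and free of $u$. Large values of $u$ of either sign therefore bracket the zero with limiting probability as close to one as we wish, so $\hat\tau-\tau_0=O_p(N^{-1/2})$. Then \eqref{eq:deltahat} and \eqref{eq:unif} give $\hat\delta=\delta+o_p(1)$.

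By \eqref{eq:steps}, the roots in Step 5 are the fixed points of $\Phi(\cdot,\hat\tau)$, where
\[
\Phi(\beta,\tau)=\beta+\II^{-1}\{\bar U(\beta,\tau)-\hat\delta\,\bar T(\beta,\tau)\}.
\]
By \eqref{eq:unif} and \eqref{eq:orth}, uniformly on $\mathcal N_N$,
\[
\frac{\partial\Phi}{\partial\beta\tr}=\mathrm{Id}-\II^{-1}\EE(\Seff U\tr)+o_p(1)=o_p(1),\qquad
\frac{\partial\Phi}{\partial\tau}=-\II^{-1}\EE(\Seff T)+o_p(1)=o_p(1).
\]
So $\Phi$ has Lipschitz constant $o_p(1)$ on $\mathcal N_N$. Its value at $\theta_0$ is $\beta_0+\II^{-1}\bSeff+o_p(N^{-1/2})$, because $(\hat\delta-\delta)\bar T(\theta_0)=o_p(N^{-1/2})$. Hence, uniformly for $|\beta-\beta_0|\le r_N$,
\begin{equation}\label{eq:phi}
\Phi(\beta,\hat\tau)-\beta_0=\II^{-1}\bSeff+o_p(N^{-1/2})+o_p(1)\,|\beta-\beta_0| .
\end{equation}
With probability tending to one, $\Phi(\cdot,\hat\tau)$ is thus a contraction of the ball $|\beta-\beta_0|\le r_N$ into itself, and has exactly one fixed point $\hat\beta$ there. Setting $\beta=\hat\beta$ in \eqref{eq:phi} gives first $\hat\beta-\beta_0=O_p(N^{-1/2})$ and then \eqref{eq:target}.

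This root is within $O_p(N^{-1/2})$ of $\tilde\beta$ and all others lie outside the ball, so it is the nearest one with probability tending to one. Any consistent choice of root also falls in the ball with probability tending to one if $r_N$ decreases slowly enough, and then coincides with $\hat\beta$.

Finally, $\EE(\Seff\mid D)=0$, so \eqref{eq:clt} gives $\sqrt N\,\bSeff\to\operatorname{Normal}(0,\II)$. With \eqref{eq:target}, this is the stated limit. Regularity and efficiency follow from Section~\ref{sec:bound}. \hfill$\square$

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Bickel, P.J., Klaassen, C.A.J., Ritov, Y. and Wellner, J.A. (1993). \textit{Efficient and Adaptive Estimation for Semiparametric Models}. Baltimore: Johns Hopkins Univ.\ Press.
\item Breslow, N.E., Robins, J.M. and Wellner, J.A. (2000). On the semi-parametric efficiency of logistic regression under case-control sampling. \textit{Bernoulli} \textbf{6} 447--455.
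\item Chatterjee, N. and Carroll, R.J. (2005). Semiparametric maximum likelihood estimation exploiting gene-environment independence in case-control studies. \textit{Biometrika} \textbf{92} 399--418.
\item Foutz, R.V. (1977). On the unique consistent solution to the likelihood equations. \textit{J. Amer.\ Statist.\ Assoc.} \textbf{72} 147--148.
\item Hirose, Y. and Lee, A. (2012). Reparametrization of the least favorable submodel in semi-parametric multisample models. \textit{Bernoulli} \textbf{18} 586--605.
\item Lee, A. (2007). On the semiparametric efficiency of the Scott--Wild estimator under choice-based and two-phase sampling. \textit{J. Appl.\ Math.\ Decis.\ Sci.} \textbf{2007} Article 86180.
\item Liang, L., Ma, Y. and Carroll, R.J. (2019). A semiparametric efficient estimator in case-control studies for gene--environment independent models. \textit{J. Multivariate Anal.} \textbf{173} 38--50.
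\item Ma, Y. (2010). A semiparametric efficient estimator in case-control studies. \textit{Bernoulli} \textbf{16} 585--603.
\item McNeney, B. and Wellner, J.A. (2000). Application of convolution theorems in semiparametric models with non-i.i.d.\ data. \textit{J. Statist.\ Plann.\ Inference} \textbf{91} 441--480.
\item Neyman, J. (1959). Optimal asymptotic tests of composite statistical hypotheses. In \textit{Probability and Statistics} (U. Grenander, ed.) 213--234. New York: Wiley.
\item Scott, A.J. and Wild, C.J. (1997). Fitting regression models to case-control data by maximum likelihood. \textit{Biometrika} \textbf{84} 57--71.
\item van der Vaart, A.W. (1998). \textit{Asymptotic Statistics}. Cambridge: Cambridge Univ.\ Press.
\end{list}

\end{document}
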